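\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\QED}{\hfill (Q.E.D.)\medskip}

\begin{document}

\title{A sharp representation theorem for observables\\ on a quantum logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $s$-map assigns a joint distribution to every ordered pair of observables
on a quantum logic, compatible or not. Khrennikov and N\'an\'asiov\'a
represented two discrete observables on two classical probability spaces. We
show that $n$ arbitrary observables can be represented on $n$ spaces, or on
one space with weight $1/n$, and that both numbers are optimal. For symmetric
$s$-maps the optimal numbers are $\lceil n/2\rceil$ and $2/n$, and the worst
case occurs already for a trace on projections. We also solve the problem for
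any prescribed set of pairs and for multivariate $s$-maps. It follows that
the largest quantum violation of a bipartite Bell inequality with $n$
settings per side is $n+O(1)$, and that the bipartite detection efficiency
bound of Massar and Pironio is sharp for all numbers of settings.
\end{abstract}

\section*{Introduction}

Whether quantum statistics can be placed on a Kolmogorov space has been
studied as a marginal problem \cite{Vor}, by means of Bell inequalities
\cite{Bell}, and on quantum logics \cite{PP}. In the last setting the $s$-map
of N\'an\'asiov\'a \cite{N} gives a joint distribution $p_{x,y}$ even for
noncompatible observables $x,y$. This distribution may depend on their order.
Khrennikov and N\'an\'asiov\'a \cite[Proposition 2.4]{KN} proved that two
discrete observables are represented by random variables on two probability
spaces, one for each order. In \cite{NK} they treated $n$ finite observables,
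again with one space for each order, assuming that an $n$-variate $s$-map is
given. Bell-type inequalities for $s$-maps were studied in \cite{PVN}. For an
ordinary $s$-map and $n$ observables, the theorem of \cite{KN} uses $n(n-1)$
spaces.

Here we find how many spaces are really needed, and how much one space can
do. We say that a space represents $p_{x,y}$ with weight $\lambda$ if the
corresponding random variables have the joint distribution
$\lambda p_{x,y}+(1-\lambda)\pi$ for some probability measure $\pi$. For $n$
observables, which need not be discrete, the optimal values are the following
(Propositions \ref{main} and \ref{graph}).
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & number of spaces & weight on one space\\
\hline
$s$-maps & $n$ & $1/n$\\
symmetric $s$-maps & $\lceil n/2\rceil$ & $2/n$\\
tracial $s$-maps & $\lceil n/2\rceil$ & $2/n$\\
$k$-variate $s$-maps & $n!/(n-k+1)!$ & $(n-k+1)!/n!$\\
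\hline
\end{tabular}
\end{center}
The third line says that projections in a Hilbert space can be as hard to
represent as any symmetric $s$-map on an abstract logic.

This has consequences outside quantum logic. For the largest quantum
violation of a bipartite Bell inequality with $n$ settings per side, the best
bounds known to us are of order $\sqrt n/\log n$ from below \cite{JP} and
$2n-1$ from above \cite{Lou}; see also \cite[Table 1]{Lap}. Almost linear
violations were known for general non-signalling distributions \cite{APV}. We
show that the quantum value lies between $n-\frac12$ and $n+\frac1{n-1}$, and
we find it exactly for nonnegative coefficients. Massar and Pironio \cite{MP}
bounded the detection efficiency needed for a violation with $m$ and $n$
settings, and left open whether quantum mechanics reaches their bound beyond
$m=n=2$. We show that it does (Proposition \ref{bell}).

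Several ingredients are known. Gluing distributions along a forest, and its
possible failure on a cycle, go back to Vorob'ev \cite{Vor}. For $k=2$ our
finite example is of the same kind as the linear games with minimal classical
value in \cite{Ros}. The three angles in Proposition \ref{trace} come from a
familiar form of Bell's argument \cite{Bell}, \cite{Her}. Many copies of an
entangled pair were used to lower detection thresholds in \cite{MBV}, and for
two settings per side the lower bound in Proposition \ref{bell}(a) follows
from \cite{Zoh}. The new step in the quantum case is to give every edge of a
graph its own block of copies. This excludes all cycles at once and adds no
observables.

\section{An $s$-map on a quantum logic}

This part collects the definitions and two standard facts on measures.

\begin{defi}
A quantum logic is an orthomodular lattice $(L,0,1,\vee,\wedge,\perp)$ in
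which countable suprema exist. We write $a\perp b$ if $a\le b^\perp$. A state
is a map $\nu:L\to[0,1]$ with $\nu(1)=1$ which is additive on orthogonal
elements. An observable is a $\sigma$-homomorphism from the Borel sets of
$\R$ to $L$.
\end{defi}

\begin{defi}
{\rm\cite{N}, \cite{NK}} Let $k\ge2$. A map $p:L^k\to[0,1]$ is a $k$-variate
$s$-map if
\begin{itemize}
\item[(s1)] $p(1,\dots,1)=1$;
\item[(s2)] $p(a_1,\dots,a_k)=0$ whenever $a_i\perp a_j$ for some $i\ne j$;
\item[(s3)] $p$ is additive on orthogonal elements in each argument.
\end{itemize}
For $k=2$ it is called an $s$-map. An $s$-map is symmetric if $p(a,b)=p(b,a)$
for all $a,b$.
\end{defi}

The map $\nu(a)=p(a,\dots,a)$ is a state, and $\nu(a)=p(1,\dots,a,\dots,1)$
for every position of $a$ \cite{NK}. We always assume that $\nu$ is
$\sigma$-additive, so that $\nu\circ x$ is a probability distribution for
each observable $x$. On a finite logic this is automatic.

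Two kinds of logics will be used. The \emph{horizontal sum} of finite Boolean
algebras $B_1,\dots,B_n$ is their disjoint union with all zeros identified
and all units identified. Two orthogonal elements of it lie, together with
their join, in one $B_i$. The projections of a von Neumann algebra with a
normal tracial state $\tau$ also form a quantum logic. On it
$p(a,b)=\tau(ab)=\tau(aba)$ is a symmetric $s$-map, which we call
\emph{tracial} (see \cite{NP}).

\begin{prop}\label{ext}
Let $p$ be a $k$-variate $s$-map and let $x_1,\dots,x_k$ be observables. There
is exactly one Borel probability measure $p_{x_1,\dots,x_k}$ on $\R^k$ such
that
\[
p_{x_1,\dots,x_k}(D_1\times\dots\times D_k)=p(x_1(D_1),\dots,x_k(D_k))
\]
for all Borel sets $D_i$. Its one-dimensional marginals are $\nu\circ x_i$.
\end{prop}

\noindent Proof. We use the compactness argument of \cite{MR}. By (s1) and
(s3) the formula defines a finitely additive probability $\mu$ on the algebra
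generated by the rectangles. For compact $K_i\subset D_i$,
\[
\mu\Big(\prod_i D_i\setminus\prod_i K_i\Big)\le\sum_i\nu(x_i(D_i\setminus K_i)),
\]
and the right side can be made arbitrarily small. So every set of the algebra
is approximated from inside by compact sets of the algebra. Hence $\mu$ is
$\sigma$-additive and extends uniquely to the Borel sets. \QED

\begin{prop}\label{glue}
{\rm(cf. \cite{Vor})} Let $I,J$ be finite sets. If probability measures $\mu$
on $\R^I$ and $\pi$ on $\R^J$ have the same marginal on $\R^{I\cap J}$, then
both are marginals of one probability measure on $\R^{I\cup J}$.
\end{prop}

\noindent Proof. Draw the coordinates in $I$ from $\mu$. Then draw those in
$J\setminus I$ from a regular conditional distribution of $\pi$ given the
coordinates in $I\cap J$. \QED

\section{Observables and probability spaces}

Let $x_1,\dots,x_n$ be observables and $V=\{1,\dots,n\}$. Denote by $T_k$ the
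set of ordered $k$-tuples of distinct elements of $V$. For
$t=(i_1,\dots,i_k)\in T_k$ and $z\in\R^V$ put
$z_t=(z_{i_1},\dots,z_{i_k})$ and $p_t=p_{x_{i_1},\dots,x_{i_k}}$.

\begin{defi}
A model is a probability space $(\Omega,\mathcal S,P)$ with random variables
$\xi_1,\dots,\xi_n$ such that $\xi_i$ has the distribution $\nu\circ x_i$. It
represents $t\in T_k$ with weight $\lambda\in[0,1]$ if
\[
P(\xi_t\in D)\ge\lambda\,p_t(D)\qquad\text{for all Borel sets }D\subset\R^k .
\]
If $\lambda=1$, that is, if $\xi_t$ has the distribution $p_t$, then the model
represents $t$ exactly.
\end{defi}

For $k=2$ and observables with finite second moments, let $c(x_i,x_j)$ be the
covariance of the measure $p_{x_i,x_j}$. A model which represents $(i,j)$
exactly reproduces both means, both variances and $c(x_i,x_j)$. So
\cite[Proposition 2.4]{KN} is the discrete case $n=k=2$ of part (a) below.

\begin{prop}[representation theorem]\label{main}
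Let $2\le k\le n$ and $N=n!/(n-k+1)!$. In particular $N=n$ for $k=2$. For
every quantum logic, every $k$-variate $s$-map and all observables
$x_1,\dots,x_n$:
\begin{itemize}
\item[(a)] there are $N$ models such that each $t\in T_k$ is represented
exactly by one of them;
\item[(b)] there is one model which represents every $t\in T_k$ with weight
$1/N$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(c)] there are a finite quantum logic, a $k$-variate $s$-map and $n$
observables for which (a) fails with fewer than $N$ models and (b) fails with
any larger weight.
\end{itemize}
\end{prop}

\noindent Proof. (a) Fix $u=(u_1,\dots,u_{k-1})\in T_{k-1}$. The measures
$p_{(u,j)}$, $j\notin u$, have a common marginal on the coordinates $u$,
given by $p(x_{u_1}(\cdot),\dots,x_{u_{k-1}}(\cdot),1)$. Adding the indices
$j$ one at a time by Proposition \ref{glue}, we get a probability measure
$\mu_u$ on $\R^V$ with all these marginals. With the coordinate functions it
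is a model. Every $t\in T_k$ has the form $(u,j)$, and $|T_{k-1}|=N$.

(b) Take $P=N^{-1}\sum_u\mu_u$.

(c) Let $\mathbb F$ be a finite field containing distinct elements
$\alpha_1,\dots,\alpha_n$. For $t\in T_k$ consider the linear form
\[
\ell_t(z)=\sum_{i\in t}\ z_i\prod_{j\in t,\ j\ne i}(\alpha_i-\alpha_j)^{-1}.
\]
For $z\in\mathbb F^n$ this is the coefficient of $X^{k-1}$ in the Lagrange
polynomial through the points $(\alpha_i,z_i)$, $i\in t$. Hence all $\ell_t$
vanish on the vectors $(h(\alpha_1),\dots,h(\alpha_n))$, where $h$ is a
polynomial of degree at most $k-2$. These vectors form a space of dimension
$k-1$. So the forms $\ell_t$ span a space of dimension at most $n-k+1$.

Let $A$ be a vector space over $\mathbb F$ with a basis $(g_t)_{t\in T_k}$.
The formula for $\ell_t$ also makes sense for $z_i\in A$. Let $\pi_t$ be the
uniform distribution on
\[
S_t=\{z_t\in A^k;\ \ell_t(z)=g_t\}.
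\]
The $k$ coefficients of $\ell_t$ are nonzero. Therefore any $k-1$ coordinates
are independent and uniform under $\pi_t$.

Let $L$ be the horizontal sum of $n$ copies $B_i$ of the algebra $2^A$, and
let $Z_1,\dots,Z_n$ be independent and uniform on $A$. For $a_s\in B_{i_s}$,
$s=1,\dots,k$, and $t=(i_1,\dots,i_k)$ define
\[
p(a_1,\dots,a_k)=
\begin{cases}
\pi_t(a_1\times\dots\times a_k)&\text{if }t\in T_k,\\
\Pr(Z_{i_1}\in a_1,\dots,Z_{i_k}\in a_k)&\text{otherwise.}
\end{cases}
\]
The index $i_s$ is ambiguous only if $a_s\in\{0,1\}$. In that case the first
expression equals the second by the independence just noted, and the second
does not depend on the indices given to $0$ and $1$. So $p$ is well defined.
Condition (s1) is clear. Orthogonal elements are disjoint sets in one $B_i$,
so the second expression gives (s2). Both expressions are additive within
each $B_i$, which gives (s3). Identify $A$ with a subset of $\R$ and put
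$x_i(D)=D\cap A\in B_i$. Then $p_t=\pi_t$.

For every $z$, the forms $\ell_t$ with $z_t\in S_t$ are linearly independent.
Indeed, a relation $\sum\gamma_t\ell_t=0$ among them, evaluated at $z$, gives
$\sum\gamma_tg_t=0$, and so all $\gamma_t=0$. Thus $z_t\in S_t$ for at most
$n-k+1$ tuples $t$. If a model represents each $t$ with weight $\lambda_t$,
then
\[
\sum_{t\in T_k}\lambda_t\le\sum_{t\in T_k}P(\xi_t\in S_t)\le n-k+1 .
\]
Since $|T_k|=N(n-k+1)$, both assertions follow. \QED

From now on $k=2$, and we prescribe an arbitrary nonempty set $E\subset T_2$
of pairs. We regard it as the edge set of a multigraph on $V$. Two opposite
pairs $(i,j)$ and $(j,i)$ form a cycle of length two.

\begin{defi}
A forest is a subset of $E$ without cycles. The arboricity $a(E)$ is the
least number of forests covering $E$. The forest polytope
$\Phi(E)\subset\R^E$ is the convex hull of the indicator vectors of the
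forests.
\end{defi}

Let $E[U]$ be the set of edges with both ends in $U\subset V$. The theorems
of Nash-Williams \cite{NW} and Edmonds \cite{Ed} state that
\begin{equation}\label{nw}
a(E)=\max_{|U|\ge2}\Big\lceil\frac{|E[U]|}{|U|-1}\Big\rceil,
\end{equation}
\begin{equation}\label{ed}
\Phi(E)=\Big\{\lambda\ge0;\ \sum_{e\in E[U]}\lambda_e\le|U|-1
\text{ for all }U\ne\emptyset\Big\}.
\end{equation}

\begin{defi}
Let $0\le\varepsilon<1$. Observables $x_1,\dots,x_n$ are
$\varepsilon$-extremal for $E$ if there are Borel sets $S_e\subset\R^2$,
$e\in E$, such that
\begin{itemize}
\item[(i)] $p_e(S_e)\ge1-\varepsilon$ for all $e\in E$;
\item[(ii)] for every $z\in\R^V$ the set $F(z)=\{e\in E;\ z_e\in S_e\}$ is a
forest.
\end{itemize}
\end{defi}

\begin{prop}\label{trace}
Let $E$ contain no two opposite pairs.
\begin{itemize}
\item[(a)] Let $0<\varepsilon<1$ and $M=\lceil72\ln(|E|/\varepsilon)\rceil$.
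For the tracial $s$-map on the matrices of order $2^{M|E|}$ there are
$\varepsilon$-extremal observables whose spectral projections are real
matrices.
\item[(b)] For the tracial $s$-map on the hyperfinite factor of type
${\rm II}_1$ there are $0$-extremal observables.
\end{itemize}
\end{prop}

\noindent Proof. (a) Let $q^1(\theta)$ be the projection of $\mathbb C^2$ onto
the line through $(\cos\theta,\sin\theta)$, and let
$q^0(\theta)=1-q^1(\theta)$. For the normalized trace,
\begin{equation}\label{qubit}
\tau(q^u(\theta)q^v(\theta'))=
\begin{cases}
\frac12\cos^2(\theta-\theta')&\text{if }u=v,\\[2pt]
\frac12\sin^2(\theta-\theta')&\text{if }u\ne v.
\end{cases}
\end{equation}
For every edge $f=(b,c)\in E$ define the angles
\[
\theta^f_b=\pi/6,\qquad\theta^f_c=\pi/3,\qquad\theta^f_i=0\quad(i\ne b,c).
\]
Take one tensor factor $\mathbb C^2$ for each
$(f,r)\in E\times\{1,\dots,M\}$. Identify the set of words
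$Y=\{0,1\}^{E\times\{1,\dots,M\}}$ with a subset of $\R$. The observable
$x_i$ has the spectrum $Y$ and is given by
\[
x_i(\{y\})=\bigotimes_{(f,r)}q^{\,y(f,r)}(\theta_i^f),\qquad y\in Y.
\]
For $f\in E$ define a pseudometric on $Y$ by
\[
d_f(y,y')=\frac1M\,\big|\{r\le M;\ y(f,r)\ne y'(f,r)\}\big| .
\]

Let $e=(i,j)\in E$. The trace is multiplicative on tensor products. So by
(\ref{qubit}) the events $y(f,r)\ne y'(f,r)$ are independent under $p_e$,
with probabilities
\[
s_{ef}=\sin^2(\theta^f_i-\theta^f_j)\in\{0,\tfrac14,\tfrac34\}.
\]
Let $S_e$ consist of the pairs $(y,y')\in Y^2$ such that for every $f\in E$
\[
\begin{array}{ll}
d_f(y,y')=0&\text{if }s_{ef}=0,\\
d_f(y,y')\le1/3&\text{if }s_{ef}=1/4,\\
d_f(y,y')>2/3&\text{if }s_{ef}=3/4.
\end{array}
\]
A condition of the first kind holds almost surely. Each of the others fails
only if $d_f$ deviates from its mean by at least $1/12$ in a fixed direction.
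By Hoeffding's inequality \cite{Hoe} this has probability at most
$\exp(-2M/12^2)$. Hence $p_e(S_e)\ge1-|E|\exp(-M/72)\ge1-\varepsilon$, which
is (i).

Suppose that $F(z)$ contains a cycle. Its length is at least three. Choose an
edge $f=(b,c)$ of it, and let $b'$ and $c'$ be the other neighbours of $b$
and of $c$ on the cycle (possibly $b'=c'$). The cycle contains a path from
$b'$ to $c'$ which avoids $b$ and $c$. All vertices of this path have
$\theta^f=0$, so $d_f(z_{c'},z_{b'})=0$. The three remaining edges give
\[
\tfrac23<d_f(z_{c'},z_c)\le d_f(z_{c'},z_{b'})+d_f(z_{b'},z_b)+d_f(z_b,z_c)
\le0+\tfrac13+\tfrac13 .
\]
This contradiction proves (ii).

(b) The hyperfinite factor is the infinite tensor product, with respect to
the trace, of algebras of $2\times2$ matrices indexed by
$(f,r)\in E\times\mathbb N$. For fixed $i$, place the projection
$q^1(\theta_i^f)$ in the factor $(f,r)$. These projections commute, so they
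have a joint spectral measure $x_i$ on $Y=\{0,1\}^{E\times\mathbb N}$. We
identify $Y$ with the Cantor set in $\R$. The measure $p_e$ agrees on
cylinders with the infinite product of the distributions (\ref{qubit}), and
hence equals it.

Define $d_f$ as the upper limit, for $M\to\infty$, of the expression used in
(a). It is a Borel pseudometric. Define $S_e$ as before. The strong law of
large numbers gives $p_e(S_e)=1$, and the proof of (ii) is unchanged. \QED

\begin{prop}[representation of prescribed pairs]\label{graph}
Let $E\subset T_2$ be nonempty.
\begin{itemize}
\item[(a)] For every $s$-map and all observables $x_1,\dots,x_n$, all pairs
of $E$ can be represented exactly by $a(E)$ models. For each
$\lambda\in\Phi(E)$ there is one model which represents every $e\in E$ with
weight $\lambda_e$.
\item[(b)] There are observables and an $s$-map on a finite logic for which
fewer than $a(E)$ models do not suffice and no weights outside $\Phi(E)$ are
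possible.
\item[(c)] If $E$ contains no two opposite pairs, the same is true for
suitable observables and the tracial $s$-map on the hyperfinite factor of
type ${\rm II}_1$. The number $a(E)$ is needed already for a tracial $s$-map
on a matrix algebra.
\end{itemize}
In particular, for symmetric $s$-maps and all pairs of $n$ observables, the
optimal number of models is $\lceil n/2\rceil$ and the optimal common weight
is $2/n$. Both values are optimal also among tracial $s$-maps.
\end{prop}

\noindent Proof. (a) Let $F$ be a forest. Order the edges of each of its
trees so that every edge after the first meets the preceding ones in exactly
one vertex $i$. The marginals at that vertex agree, since they equal
$\nu\circ x_i$. So Proposition \ref{glue} joins the measures $p_e$ of the
tree. Give each isolated vertex $i$ the measure $\nu\circ x_i$, and take the
product over all components. The resulting measure $\mu_F$ on $\R^V$ is a
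model which represents all $e\in F$ exactly. This proves the first assertion.
If $\lambda=\sum_Fw_F1_F$ is a convex combination, then $\sum_Fw_F\mu_F$
represents $e$ with weight $\sum_{F\ni e}w_F=\lambda_e$.

(b), (c) Let the observables be $\varepsilon$-extremal, and let a model have
the weights $\lambda_e$. The random set $F(\xi)$ is a forest, so the vector
$(P(e\in F(\xi)))_{e\in E}$ lies in $\Phi(E)$. Its coordinates are at least
$(1-\varepsilon)\lambda_e$. By (\ref{ed}),
\[
(1-\varepsilon)\lambda\in\Phi(E).
\]
Suppose next that $\varepsilon<1/|E|$ and that a model represents all pairs
of a set $E'\subset E$ exactly. Then
$P(E'\subset F(\xi))\ge1-|E|\varepsilon>0$, so $E'$ is a forest. Hence at
least $a(E)$ models are needed.

Now (c) follows from Proposition \ref{trace}. For (b) take the observables of
Proposition \ref{main}(c) with $k=2$. There $\ell_{(i,j)}$ is a nonzero
multiple of $z_i-z_j$, so the forms along any cycle are linearly dependent.
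The forms $\ell_e$ with $z_e\in S_e$ were shown to be independent. Thus these
observables are $0$-extremal.

For a symmetric $s$-map, a model represents $(i,j)$ and $(j,i)$ with the same
weights. So we may take $E=\{(i,j);\ i<j\}$. Then $|E[U]|/(|U|-1)=|U|/2$, and
(\ref{nw}) and (\ref{ed}) give $\lceil n/2\rceil$ and $2/n$. \QED

The theorem of \cite{KN} is stated in terms of moments. The next example
shows that $n$ spaces are needed even if only means, variances and
covariances have to be reproduced.

\begin{ex}\rm
Let $L$ be the horizontal sum of the algebras $\{0,a_i,a_i^\perp,1\}$,
$i\in V$. Put $x_i(\{1\})=a_i$, $x_i(\{-1\})=a_i^\perp$ and $\nu(a_i)=1/2$.
Number the elements of $T_2$ as $e_1,e_2,\dots$ and put
$\delta_{e_r}=3^{-r}$. Inside each algebra let $p(a,b)=\nu(a\wedge b)$. For
$e=(i,j)$ let $p$ be given by the table
\[
\begin{array}{|c|c|c|}
\hline
p & a_j & a_j^\perp\\
\hline
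a_i & (1-\delta_e^2)/2 & \delta_e^2/2\\
\hline
a_i^\perp & \delta_e^2/2 & (1-\delta_e^2)/2\\
\hline
\end{array}
\]
All rows and columns sum to $1/2$, so $p$ is an $s$-map. Each $x_i$ has mean
$0$ and variance $1$, and $c(x_i,x_j)=1-2\delta_e^2$.

Let $\xi_1,\dots,\xi_n$ be any random variables with mean $0$ and variance
$1$. If ${\rm cov}(\xi_i,\xi_j)=c(x_i,x_j)$, then
$\|\xi_i-\xi_j\|_{L^2}=2\delta_e$. On any cycle the largest $\delta_e$ exceeds
the sum of the others. By the triangle inequality, the pairs with the correct
covariance therefore form a forest. So one space reproduces at most $n-1$ of
the $n(n-1)$ covariances.
\end{ex}

\section{Observables and Bell inequalities}

We now take a complete bipartite graph. Let $V=I\cup J$, where $I$ and $J$
are disjoint sets of $m\ge2$ and $n\ge2$ settings, and let $E=I\times J$.

\begin{defi}
Let $A$ be a finite set of outcomes. A behaviour is a family
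$Q=(Q_e)_{e\in E}$ of probability measures on $A^2$ such that the first
marginal of $Q_{(i,j)}$ depends only on $i$ and the second only on $j$. It is
local if all $Q_e$ are marginals of one probability measure on $A^V$. It is
quantum if $Q_{(i,j)}(a,b)={\rm tr}\,\rho(X_i^a\otimes Y_j^b)$ for a density
operator $\rho$ and positive operator valued measures $X_i$, $Y_j$.
\end{defi}

For a function $W:E\times A^2\to\R$ put
$\langle W,Q\rangle=\sum_{e,a,b}W(e,a,b)Q_e(a,b)$. Let $\omega(W)$ and
$\omega^*(W)$ be the suprema of $|\langle W,Q\rangle|$ over local and over
quantum behaviours. The ratio $\omega^*(W)/\omega(W)$ is the violation in the
sense of \cite{JP}. Nonnegative functions $W$ correspond to nonlocal games.
The suprema below run over all finite $A$ and over $W$ with $\omega(W)>0$.

For $\eta\in[0,1]$, the behaviour $Q^\eta$ is obtained from $Q$ by replacing
each of the two outcomes, independently and with probability $1-\eta$, by a
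new symbol $\emptyset$. Massar and Pironio \cite[Theorem 1]{MP} proved that
$Q^\eta$ is local for every quantum $Q$ if
\[
\eta\le\eta_0:=\frac{m+n-2}{mn-1}.
\]

\begin{prop}\label{bell}
For all $m,n\ge2$:
\begin{itemize}
\item[(a)] $\displaystyle\sup_{W\ge0}\frac{\omega^*(W)}{\omega(W)}=\frac{mn}{m+n-1}$;
\item[(b)] $\displaystyle\frac{2mn}{m+n-1}-1\le\sup_W\frac{\omega^*(W)}{\omega(W)}
\le\frac{2mn}{m+n-2}-1$, so that for $m=n$ the supremum lies between
$n-\frac12$ and $n+\frac1{n-1}$;
\item[(c)] for every $\eta\in(\eta_0,1]$ there is a quantum behaviour $Q$ such
that $Q^\eta$ is not local.
\end{itemize}
The upper bounds hold for all behaviours. The lower bounds and (c) need only
projective measurements on maximally entangled states of finite dimension.
\end{prop}

\noindent Proof. We begin with the upper bounds. The construction of $\mu_F$
in Proposition \ref{graph} uses only the agreement of one-dimensional
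marginals, so it applies to any behaviour $Q$. For $(i_0,j_0)\in E$ consider
the spanning tree
\[
F=\{(i,j);\ i=i_0\text{ or }j=j_0\}.
\]
Each edge lies in $m+n-1$ of these $mn$ trees. The average of the measures
$\mu_F$ therefore gives a local behaviour $Q'\ge\frac{m+n-1}{mn}\,Q$. This
proves the upper bound in (a).

Now delete the edge $(i_0,j_0)$ from $F$. Two trees remain, and every edge of
$E$ outside them joins one tree to the other. Under the measure of this
forest, such an edge $e$ has as its distribution the product $Q^0_e$ of the
two marginals of $Q_e$. Averaging over $(i_0,j_0)$, we see that
\[
Q''=\lambda Q+(1-\lambda)Q^0,\qquad\lambda=\frac{m+n-2}{mn},
\]
is local. The behaviour $Q^0$ is local too. Hence
$\lambda|\langle W,Q\rangle|\le(2-\lambda)\,\omega(W)$, which is the upper
bound in (b).

For the remaining assertions take the observables of Proposition
\ref{trace}(a), and put $Q_e=p_e$. Let $d$ be the order of the matrices,
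$v_1,\dots,v_d$ the standard basis and $\psi=d^{-1/2}\sum_rv_r\otimes v_r$.
For real symmetric matrices $a,b$ we have
$\langle\psi,(a\otimes b)\psi\rangle=\tau(ab)$. So $Q$ is quantum.

Let $W(e,\cdot,\cdot)$ be the indicator function of $S_e$. A forest has at
most $m+n-1$ edges. So $W$ takes values in $[0,m+n-1]$ on local behaviours,
while $\langle W,Q\rangle\ge mn(1-\varepsilon)$. For
$W'=2W-\frac{m+n-1}{mn}$ it follows that
\[
\omega(W')\le m+n-1,\qquad\langle W',Q\rangle\ge2mn(1-\varepsilon)-(m+n-1).
\]
Letting $\varepsilon\to0$ gives the lower bounds in (a) and (b).

To prove (c), suppose that $Q^\eta$ is local, with random outcomes
$(\xi_v)_{v\in V}$. Let $s$ and $t$ count the settings in $I$ and in $J$
whose outcome is not $\emptyset$. Then
\[
\mathbb Es=m\eta,\quad\mathbb Et=n\eta,\quad\mathbb E(st)=mn\eta^2,\quad
P(s=t=0)\le(1-\eta)^2 .
\]
Let $D$ be the event that for some edge $e$ neither outcome is $\emptyset$
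and $\xi_e\notin S_e$. Then $P(D)\le mn\varepsilon$. Outside $D$, the counted
settings span a complete bipartite graph without cycles, so $\min(s,t)\le1$.
In that case $(s-1)(t-1)\le0$, except that it equals $1$ when $s=t=0$. On $D$
we have $(s-1)(t-1)\le mn$. Taking expectations,
\[
mn\eta^2-(m+n)\eta+1\le(1-\eta)^2+m^2n^2\varepsilon,
\]
that is, $(mn-1)\,\eta\,(\eta-\eta_0)\le m^2n^2\varepsilon$. For $\eta>\eta_0$
this is false when $\varepsilon$ is small enough. \QED

\begin{ex}\rm
For $m=n$, Proposition \ref{bell} gives the following values.
\[
\begin{array}{|c|c|c|c|}
\hline
n & \text{largest ratio for games} & \text{largest violation lies in} &
\text{efficiency threshold}\\
\hline
2 & 4/3 & [5/3,\ 3] & 2/3\\
3 & 9/5 & [13/5,\ 7/2] & 1/2\\
4 & 16/7 & [25/7,\ 13/3] & 2/5\\
\hline
\end{array}
\]
For comparison, the efficiency $0.618$ was obtained with four settings in
dimension four \cite{VPB}. Our dimension and number of outcomes are
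$2^{O(n^2\log(n/\varepsilon))}$, which is far larger. Thus the results settle
the dependence on the number of settings. They do not improve the known
bounds in terms of the dimension or the number of outcomes.
\end{ex}

To conclude, joint distributions of pairs which form a forest always fit on
one probability space. Nothing more can be guaranteed, even for observables
on a finite-dimensional Hilbert space.

\end{document}
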